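\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\numpar}[1]{\refstepcounter{thm}\medskip\noindent{\bf\thethm\ #1.}\ }
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\bK}{{\bf K}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Ft}{{\mathbb F}_2}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Randomness and Permutation Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a countable $\aleph_0$-categorical structure and $R$ a ring. Write $R[M^n]$ for the free $R$-module on $M^n$, with its action of $\Aut(M)$. A question going back to Camina and Evans asks whether, for $R$ a field, these modules always satisfy the ascending chain condition. The answer is no. Call a module for $\Aut(M)$ {\em smooth} if each of its elements is fixed by the pointwise stabilizer of some finite subset of $M$.

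\medskip\noindent{\bf Theorem.} {\em For every $k\geq 2$ there is a stable $\aleph_0$-categorical $k$-uniform hypergraph $M$, with $(k-1)$-transitive automorphism group, such that for every nonzero ring $R$ the module $R[M]$ contains an infinite direct sum of nonzero submodules. Moreover, every countably generated smooth module is a quotient of a submodule of $R[M]$.}
\end{abstract}

We apply sparse random structures and generic structures to a finiteness problem about infinite permutation groups. If $M$ is $\aleph_0$-categorical, then $G=\Aut(M)$ has finitely many orbits on $M^n$, so $R[M^n]$ is a finitely generated $RG$-module. The problem is whether, over a field, all its submodules are finitely generated too. It originates in the work of Camina and Evans \cite{CE}; see also \cite{EvRamsey}.

The answer is positive in many cases. Camina and Evans obtained the ascending chain condition from the enumerations which Ahlbrandt and Ziegler \cite{AZ} had introduced for totally categorical structures. Boja\'nczyk, Klin and Moerman \cite{BKM} were led to the same modules by weighted automata. They proved that the modules have finite length for the pure set and for the rational order, and showed that the descending chain condition can fail for a vector space over $\Ft$. Yang, Boja\'nczyk and Klin \cite{YBK} recently proved finite length for the Rado graph and related structures. Evans \cite{EvRamsey} studies the problem for Ramsey structures. We know of no earlier counterexample to the ascending chain condition.

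Baldwin and Shelah \cite{BS} exploited the fact that the function $\delta(A)=|A|-\alpha\,e(A)$ plays two roles. It determines the closed sets of a generic structure, and it is the exponent in the expected number of copies of $A$ in a random structure. We use a random hypergraph, where the exponent has weight $k-1$ in place of $\alpha$, to manufacture finite structures with prescribed behavior in a generic. The structures we need, called {\em blocks}, are large, have small dimension, and are sparse on their small subsets. A block lies in the closure of any of its subsets above a certain size. Since $\delta$ is nonnegative, closed blocks cannot overlap enough to cover one another, and so their characteristic vectors are linearly independent.

The first section contains no probability. There we recall Hrushovski's $\aleph_0$-categorical generics \cite{Hr} and prove the independence of blocks. In the second section we find blocks in a random hypergraph and deduce the theorem, together with a consequence for finite covers.

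The structures $M$ are Hrushovski's, and nothing before Remark~\ref{graphs} is new. Evans, Hubi\v cka and Ne\v set\v ril \cite{EHN} earlier used the sparseness of such structures to show that they have no $\aleph_0$-categorical Ramsey expansion. Lemma~\ref{peel} is in the spirit of Greendlinger's lemma in small cancellation theory \cite{LS}. Lemma~\ref{random} is a standard use of the deletion method of Erd\H os \cite{Er}.

\section{Blocks in generic hypergraphs}

\begin{notation}
Fix an integer $k\geq2$ and a real number $\alpha$ with $0<\alpha<k-1$. A {\em hypergraph} is a structure with one symmetric irreflexive $k$-ary relation. We regard its edges as $k$-element sets and give each subset the induced structure. For finite $A$, let $e(A)$ be the number of edges of $A$ and put
$$\delta(A)=|A|-\alpha\,e(A).$$
For finite subsets $A,B$ of one hypergraph,
\begin{equation}\label{submod}
\delta(A\cup B)+\delta(A\cap B)\leq\delta(A)+\delta(B).
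\end{equation}
The difference between the two sides is $\alpha$ times the number of edges of $A\cup B$ which lie in neither $A$ nor $B$. If $B\cap C=A$, the {\em free join} $B\otimes_AC$ is the hypergraph on $B\cup C$ whose edges are those of $B$ and those of $C$.
\end{notation}

\begin{defn}
A finite subset $A$ of a hypergraph $N$ is {\em closed} in $N$, written $A\leq N$, if $\delta(B)>\delta(A)$ for every finite $B$ with $A\subsetneq B\subseteq N$.
\end{defn}

\begin{lemma}\label{basic}
Suppose $A\leq N$.
\begin{enumerate}
\item If $Y\subseteq N$ is finite and $Y\not\subseteq A$, then $\delta(Y\cap A)<\delta(Y)$.
\item If $N'\subseteq N$, then $A\cap N'\leq N'$.
\item If $A'\leq A$, then $A'\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta(Y\cup A)>\delta(A)$, i) follows from (\ref{submod}), and ii) follows from i). For iii), let $A'\subsetneq Y$. Then $\delta(Y)\geq\delta(Y\cap A)\geq\delta(A')$. The first inequality is strict if $Y\not\subseteq A$, and the second is strict otherwise.
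\end{proof}

In particular an intersection of closed sets is closed. Note also that $A\leq C$ implies $B\leq B\otimes_AC$.

\begin{defn}\label{adm}
Given $f:\omega\to{\mathbb R}$, let $\bK_f$ be the class of finite hypergraphs $A$ such that $\delta(Y)\geq f(|Y|)$ for all $Y\subseteq A$. We call $f$ {\em admissible} if:
\begin{enumerate}
\item $f$ is nondecreasing and unbounded, $f(0)=0<f(1)$, and $f(2)>1$;
\item the hypergraph consisting of a single edge is in $\bK_f$;
\item $B\otimes_AC\in\bK_f$ whenever $B,C\in\bK_f$, $A\leq B$ and $A\leq C$;
\item $f(n)/n\to0$.
\end{enumerate}
A countable hypergraph $M$ is {\em generic} for $\bK_f$ if it is the union of a chain of finite closed subsets belonging to $\bK_f$, and whenever $A\leq M$ and $A\leq B\in\bK_f$, there is an embedding of $B$ into $M$ which fixes $A$ and has closed image.
\end{defn}

By i), the empty set and all singletons are closed in every member of $\bK_f$. So by ii) and iii) we stay in $\bK_f$ if we add an isolated point, or add an edge consisting of one old point and $k-1$ new ones. In both cases the old structure is closed in the new one. We call these two operations {\em free steps}.

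The following is the usual Fra\"\i ss\'e argument; see \cite{BS,Wa}.

\begin{fact}\label{generic}
If $f$ is admissible, $\bK_f$ has a generic $M$, unique up to isomorphism. Every isomorphism between finite closed subsets of $M$ extends to an automorphism.
\end{fact}

Let $X\subseteq M$ be finite. The finite $B\supseteq X$ with $\delta(B)\leq|X|$ satisfy $f(|B|)\leq|X|$, so their size is bounded in terms of $|X|$. Take a largest one among those minimizing $\delta$; it is closed. Hence $X$ lies in a least closed set $\cl(X)$, whose size is bounded in terms of $|X|$. The number $d(X)=\delta(\cl(X))$ is the minimum of $\delta$ on the finite supersets of $X$. By Fact~\ref{generic}, $\Aut(M)$ has finitely many orbits on each $M^n$. That is, $M$ is $\aleph_0$-categorical.

\begin{example}\label{ex}
The following choice of $f$ is adapted from \cite{Hr}. Let $0<\alpha<1$. Let $\epsilon(n)$ be the least positive number $r-\alpha s$ with $r,s\in\omega$ and $1\leq r\leq n$. Then $\epsilon$ is nonincreasing and $0<\epsilon(n)\leq1-\alpha$. Suppose
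\begin{equation}\label{diverge}
\sum_{n\geq1}\epsilon(n)/n=\infty .
\end{equation}
Put $f(n)=n$ for $n<k$, and $f(n)=k-1+\sum_{i=k}^n\epsilon(i)/i$ for $n\geq k$. Conditions i), ii) and iv) of Definition~\ref{adm} are immediate.

For iii), let $Y\subseteq B\otimes_AC$, and write $Y_0,Y_1,Y_2$ for its intersections with $A,B,C$. By symmetry assume $|Y_2|\leq|Y_1|=m$. Let $r=|Y_2-Y_0|\leq m$; we may assume $r>0$. If $m<k$, then $Y$ has no edges and $\delta(Y)=|Y|\geq f(|Y|)$. If $m\geq k$, we use $Y_0\leq Y_2$ to get
$$\delta(Y)=\delta(Y_1)+\delta(Y_2)-\delta(Y_0)\geq f(m)+\epsilon(r)\geq f(m+r).$$
The last step holds because $f(m+r)-f(m)$ is a sum of $r$ terms, each at most $\epsilon(r)/r$. So $f$ is admissible. Every set with fewer than $k$ points is closed and has no edges, so the generic has a $(k-1)$-transitive automorphism group.

Condition (\ref{diverge}) holds for all rational $\alpha$, and also for some irrational $\alpha$. Indeed, fix a rational $a/b\in(0,1)$ and an integer $N$, and suppose $0<\alpha-a/b<1/(2Nb^2)$. If $r\leq N$ and $r-\alpha s>0$, then $s<Nb$ and $r-(a/b)s\geq1/b$, so $r-\alpha s\geq1/(2b)$. Thus $\epsilon(n)\geq1/(2b)$ for $n\leq N$. Since $N$ is arbitrary, the set of $\alpha$ for which the sum in (\ref{diverge}) exceeds a given bound contains a dense open subset of $(0,1)$. Now apply the Baire category theorem.
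\end{example}

\begin{fact}[Hrushovski]\label{stable}
If $\alpha$ is irrational and $f$ is admissible, the generic for $\bK_f$ is stable.
\end{fact}

\begin{proof}
We recall the argument from \cite{Hr,Wa,BShi}. Work in a large saturated model. Extend $\cl$ to infinite sets by taking unions, and call $B$ closed if $\cl(B)=B$. Models are closed, and by Fact~\ref{generic} isomorphisms between closed sets are elementary.

Let $N$ be a model and $\bar a$ a finite tuple. The function $d$ is monotone and inherits (\ref{submod}). So $d(\bar aX)-d(X)$ is nonincreasing as the finite set $X\subseteq N$ grows; let $\gamma$ be its infimum. Choose a countable $N'\subseteq N$ whose finite subsets give the same infimum, and put $B=\cl(\bar aN')$ and $N_0=B\cap N$.

Given $\eta>0$, take a finite closed $X\subseteq N_0$ with $d(\bar aX)-d(X)<\gamma+\eta$, and a finite closed $Z$ with $X\subseteq Z\subseteq N$. Put $B_X=\cl(\bar aX)$ and $W=B_X\cup Z$. Let $m$ be the number of edges of $W$ in neither $B_X$ nor $Z$. Since $\delta(B_X\cap Z)\geq\delta(X)$,
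$$\delta(W)+\alpha m\leq\delta(Z)+\delta(B_X)-\delta(X)<d(Z)+\gamma+\eta\leq d(W)+\eta .$$
Taking $\eta<\alpha$ and $X,Z$ large, we see that $B\cup N=B\otimes_{N_0}N$.

Suppose $B\cup N$ is not closed. Then some finite subset has a closure $C$ different from $C_0=C\cap(B\cup N)$. We have $\delta(C)\leq\delta(C_0)$, and the inequality is strict because $\alpha$ is irrational. For large $X,Z$ we have $C\cap W=C_0$, so (\ref{submod}) gives $d(W)\leq\delta(W)-(\delta(C_0)-\delta(C))$. This is impossible for small $\eta$.

Hence the type of $\bar a$ over $N$ is determined by $N_0$ and the isomorphism type of $(B,\bar a)$ over $N_0$. There are at most $|N|^{\aleph_0}$ possibilities.
\end{proof}

\begin{remark}\label{graphs}
For graphs, condition iv) of Definition~\ref{adm} follows from the others, so it places no restriction on the usual constructions. To see this, let $k=2$ and $\beta=1/\alpha-1$. Form a tree $B$ from a path $x_1,\dots,x_v$ by attaching $\lfloor i\beta\rfloor-\lfloor(i-1)\beta\rfloor$ new leaves to $x_i$, and let $A$ be the set of new leaves. Then $B\in\bK_f$, by free steps. Adding $\ell$ consecutive $x_i$ to $A$ adds fewer than $\ell/\alpha$ edges, so $A\leq B$. Also $\delta(B)-\delta(A)<2$. The free join of $m$ copies of $B$ over $A$ now shows that $f(|A|+mv)\leq|A|+2m$. Thus $\limsup f(n)/n\leq2/v$ for every $v$.
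\end{remark}

For the rest of the paper $f$ is admissible, $M$ is the generic for $\bK_f$, and $G=\Aut(M)$. We also fix a real number $c$ with
$$0<c<1-\frac{\alpha}{k-1}.$$

\begin{defn}\label{block}
For nonempty $A\in\bK_f$ put $\tau(A)=6\delta(A)/c$, which is positive. We say $A$ is a {\em block} if:
\begin{enumerate}
\item $|A|>\tau(A)$;
\item $\delta(Y)\geq c|Y|-\delta(A)$ for all $Y\subseteq A$ with $|Y|\leq\tau(A)$;
\item $\delta(Y)\geq\delta(A)$ for all $Y\subseteq A$ with $|Y|>\tau(A)$.
\end{enumerate}
Let $\cB$ be the set of all closed subsets of $M$ which are blocks. It is $G$-invariant.
\end{defn}

Condition iii) implies that no proper closed subset of $A$ has more than $\tau(A)$ points. In the language of \cite{BS}, $A$ is an intrinsic extension of each subset of that size. Together with ii) this limits the intersection of two blocks.

\begin{lemma}\label{overlap}
If $A,B\in\cB$ and $A\not\subseteq B$, then $|A\cap B|<2\delta(A)/c$.
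\end{lemma}

\begin{proof}
By Lemma~\ref{basic}~i), $\delta(A\cap B)<\delta(A)$. So $|A\cap B|\leq\tau(A)$ by Definition~\ref{block}~iii). Now Definition~\ref{block}~ii) gives $c|A\cap B|\leq\delta(A\cap B)+\delta(A)<2\delta(A)$.
\end{proof}

A single point may lie in many blocks, and a block may meet many others. The next lemma shows that the small intersections nevertheless cannot add up to a covering.

\begin{lemma}\label{peel}
Every nonempty finite $\cF\subseteq\cB$ has a member $A$ such that at most $\tau(A)$ points of $A$ belong to other members of $\cF$.
\end{lemma}

\begin{proof}
Let $\cF$ be a counterexample with as few members as possible. It has at least two. Let $A_0$ be a member of least cardinality. The lemma holds for every nonempty subfamily of $\cF-\{A_0\}$. So, choosing the last term first, we can list $\cF-\{A_0\}$ as $A_1,\dots,A_m$ in such a way that
$$Y_i=A_i\cap(A_1\cup\dots\cup A_{i-1})$$
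has at most $\tau(A_i)$ points for each $i$. Let $U=A_1\cup\dots\cup A_m$. Repeated use of (\ref{submod}), followed by Definition~\ref{block}~ii), yields
\begin{equation}\label{upper}
\delta(U)\leq\sum_{i=1}^m\bigl(\delta(A_i)-\delta(Y_i)\bigr)\leq2\sum_{i=1}^m\delta(A_i)-c\sum_{i=1}^m|Y_i| .
\end{equation}

For $x\in U$ let $w(x)$ be the number of $i\in\{1,\dots,m\}$ with $x\in A_i$. Fix $i\geq1$. Since $\cF$ is a counterexample, more than $6\delta(A_i)/c$ points of $A_i$ belong to other members of $\cF$. By the choice of $A_0$ we have $A_i\not\subseteq A_0$, so by Lemma~\ref{overlap} fewer than $2\delta(A_i)/c$ of these points are in $A_0$. Hence more than $4\delta(A_i)/c$ points $x\in A_i$ have $w(x)\geq2$. Therefore
$$\sum_{i=1}^m|Y_i|=\sum_{x\in U}(w(x)-1)\geq\frac12\sum_{w(x)\geq2}w(x)>\frac2c\sum_{i=1}^m\delta(A_i).$$
Now (\ref{upper}) gives $\delta(U)<0$. This is impossible, as $U\in\bK_f$.
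\end{proof}

All rings have an identity. If $G$ acts on a set $W$, then $R[W]$ denotes the free $R$-module on $W$, regarded as an $RG$-module.

\begin{thm}\label{embed}
For every ring $R$, the $RG$-homomorphism $\Phi:R[\cB]\to R[M]$ defined by $\Phi(A)=\sum_{x\in A}x$ is injective.
\end{thm}

\begin{proof}
Let $u=\sum_{A\in\cF}r_AA$, where $\cF$ is finite and nonempty and each $r_A\neq0$. Choose $A\in\cF$ by Lemma~\ref{peel}. Since $|A|>\tau(A)$, some $x\in A$ belongs to no other member of $\cF$. The coefficient of $x$ in $\Phi(u)$ is $r_A$.
\end{proof}

\section{Random blocks}

It remains to show that there are many blocks. We find them in a random hypergraph whose number of edges is linear in its number of points.

\begin{notation}
The {\em degree} of a point is the number of edges containing it. A {\em cycle} of length $j\geq2$ consists of distinct points $x_1,\dots,x_j$ and distinct edges $E_1,\dots,E_j$ with $x_i,x_{i+1}\in E_i$, indices taken modulo $j$. The {\em distance} between two points is the least number of edges in a path joining them, and is infinite if there is no path. A {\em tree} is a finite connected hypergraph without cycles. Its incidence graph is a tree in the ordinary sense, so it can be built from any one of its points by free steps.
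\end{notation}

\begin{remark}\label{exponent}
Suppose each $k$-subset of an $n$-element set is made an edge independently with probability $p=bn^{-(k-1)}$, where $b$ is a constant. The expected number of copies, not necessarily induced, of a fixed hypergraph $Y$ has order
$$n^{|Y|-(k-1)e(Y)}.$$
As in \cite{BS}, the exponent is a dimension function, here with weight $k-1$ in place of $\alpha$. If it is nonnegative, then $\delta(Y)\geq(1-\alpha/(k-1))|Y|$. The next lemma extends this bound to sets of linear size, with the smaller constant $c$.
\end{remark}

\begin{lemma}\label{random}
There are $\eta\in(0,1)$ and an integer $\Delta$, depending only on $k$, $\alpha$ and $c$, with the following property. For every $g$ and all sufficiently large $n$ there is a hypergraph $H$ on $n$ points such that:
\begin{enumerate}
\item $\delta(H)<0$;
\item $\delta(Y)\geq c|Y|$ whenever $Y\subseteq H$ and $|Y|\leq\eta n$;
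\item $H$ has no cycle of length at most $g$;
\item every point has degree at most $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the random hypergraph of Remark~\ref{exponent} with $b=5\,k!/\alpha$. Its expected number of edges is at most $5n/\alpha$ and asymptotic to it. By Chebyshev's inequality, it has at least $4n/\alpha$ edges with probability tending to $1$.

Put $\beta=(1-c)/\alpha$ and $\gamma=\beta(k-1)-1$. By the choice of $c$, $\gamma>0$. Put $C=3b/\beta$, and choose $\eta\in(0,1)$ so small that $C\eta^{k-1}\leq1$ and $3C^\beta\eta^\gamma\leq1/4$. A set of size $y\geq1$ violating ii) contains at least $s=\lceil\beta y\rceil$ edges. For $y\leq\eta n$, the probability that there is such a set is at most
$$\binom ny\Bigl(\frac{3y^kp}{s}\Bigr)^{s}
\leq\Bigl(\frac{3n}y\Bigr)^{y}\Bigl(C\Bigl(\frac yn\Bigr)^{k-1}\Bigr)^{\beta y}
=\Bigl(3C^\beta\Bigl(\frac yn\Bigr)^{\gamma}\Bigr)^{y}\leq4^{-y}.$$
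So ii) fails with probability at most $1/3$.

The edges of a cycle of length $j$ cover at most $(k-1)j$ points. By Remark~\ref{exponent}, the expected number of cycles of length at most $g$ is bounded independently of $n$. With probability tending to $1$ there are at most $n/\alpha$ of them.

Let $\Delta\geq15kb$ be an integer, and call an edge {\em crowded} if it meets at least $\Delta$ other edges. Given that a particular $k$-set is an edge, the expected number of other edges meeting it is at most $kn^{k-1}p=kb$. So it is crowded with conditional probability at most $1/15$. The expected number of crowded edges is thus at most $n/(3\alpha)$, and the probability that there are more than $n/\alpha$ is at most $1/3$.

For large $n$, some outcome has all four of these good properties. Delete its crowded edges and one edge from each cycle of length at most $g$. This secures iii) and iv) and preserves ii). At least $2n/\alpha$ edges remain, so i) holds.
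\end{proof}

To obtain the full theorem we need blocks which carry a prescribed finite structure in a recognizable position.

\begin{thm}\label{exist}
For every $X\in\bK_f$ there are arbitrarily large blocks $A$ such that $X\leq A$ and every automorphism of $A$ fixes $X$ pointwise.
\end{thm}

The proof occupies the next three paragraphs. We first thin out $H$ until its large subsets just reach a prescribed small dimension, and then attach $X$ to a large subset of least dimension. A reader interested only in the ascending chain condition may take $X=\emptyset$.

\numpar{The construction}\label{construct}
Let $X=\{x_1,\dots,x_s\}$, and take $\eta$ and $\Delta$ from Lemma~\ref{random}. Choose integers $m_i>\max(\Delta+1,1/\alpha)$ such that the numbers $m_i+\deg_X(x_i)$ are distinct. Put $m=\sum_im_i$. Since $f(y)/y\to0$, we can choose $g$ so that
\begin{equation}\label{chooseg}
c(y-s)-\alpha m>\max(f(y),\delta(X))\qquad\text{for all }y>g.
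\end{equation}
Let $n$ be large, and put
$$D=f(n+s)+\delta(X)+cs+2\alpha m+1.$$
As $D=o(n)$, we may assume $6(D+\alpha)/c\leq\eta n$. In particular $D<\eta n$.

Take $H$ from Lemma~\ref{random}, and call a subset {\em large} if it has more than $\eta n$ points. The whole of $H$ is large and has $\delta<D$. If all edges were deleted, every large set would have $\delta>D$. Delete edges one at a time, and stop as soon as every large set has $\delta\geq D$. Properties ii), iii) and iv) of Lemma~\ref{random} still hold. Let $A_0$ be a large set on which $\delta$ is least. The last deletion raised the value of $\delta$ on any set by at most $\alpha$, so
$$D\leq\delta(A_0)<D+\alpha .$$

The number of points within distance $g$ of a given point is bounded in terms of $k$, $\Delta$ and $g$. So for large $n$ we can choose $(k-1)m$ points of $A_0$ at pairwise distances greater than $g$. Divide them into $m$ groups of size $k-1$, and assign $m_i$ of the groups to $x_i$. Form $A$ from the disjoint union of $A_0$ and $X$ by adding, for each group, the edge consisting of that group and the point $x_i$ to which it is assigned. Call these $m$ edges {\em links}.

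In $A$, the points of $A_0$ have degree at most $\Delta+1$, while the points of $X$ have distinct degrees greater than $\Delta+1$. So every automorphism of $A$ fixes $X$ pointwise. Also $|A|>\eta n$.

For $Y\subseteq A$ write $Y_0=Y\cap A_0$. Since $\delta(Y\cap X)\geq0$, we have $\delta(Y)\geq\delta(Y_0)-\alpha m$. Hence
\begin{align}
\delta(Y)&\geq c(|Y|-s)-\alpha m&&\text{if $Y_0$ is not large,}\label{small}\\
\delta(Y)&\geq D-\alpha m&&\text{if $Y_0$ is large.}\label{large}
\end{align}

\numpar{Proof that $A\in\bK_f$ and $X\leq A$}
Let $Y\subseteq A$. We show that $\delta(Y)\geq f(|Y|)$, and that $\delta(Y)>\delta(X)$ if $X\subsetneq Y$.

Suppose first that $|Y|\leq g$. Every connected component of $Y_0$ is then a tree, and it contains at most one of the chosen points. So $Y$ can be built from $Y\cap X$ by free steps: add the links contained in $Y$, grow the appropriate tree from each of their new points, and then add the remaining components of $Y_0$. Hence $Y\in\bK_f$, and $Y\cap X\leq Y$ by Lemma~\ref{basic}~iii). This gives both assertions.

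If $|Y|>g$ and $Y_0$ is not large, both follow from (\ref{small}) and (\ref{chooseg}). If $Y_0$ is large, both follow from (\ref{large}), since $|Y|\leq n+s$ and $D-\alpha m>\max(f(n+s),\delta(X))$.

\numpar{Proof that $A$ is a block}
Adding $x_i$ to a subset of $A$ which contains $A_0$ but not $x_i$ changes $\delta$ by at most $1-\alpha m_i<0$. Thus
\begin{equation}\label{top}
\delta(A)\leq\delta(Z)\qquad\text{whenever }A_0\subseteq Z\subseteq A.
\end{equation}
In particular $\delta(A)<D+\alpha$, so $\tau(A)\leq\eta n<|A|$. This is condition i) of Definition~\ref{block}.

By (\ref{large}), $\delta(A)\geq D-\alpha m\geq cs+\alpha m$. So (\ref{small}) gives
$$\delta(Y)\geq c|Y|-\delta(A)\qquad\text{whenever $Y_0$ is not large.}$$
This proves condition ii), because $\tau(A)\leq\eta n$. It also proves condition iii) when $Y_0$ is not large, because $|Y|>\tau(A)$ means $c|Y|>6\delta(A)$. Finally, suppose $Y_0$ is large. Then $\delta(A_0)\leq\delta(Y_0)$ by the choice of $A_0$, so (\ref{top}) and (\ref{submod}) give
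$$\delta(A)\leq\delta(Y\cup A_0)\leq\delta(Y)+\delta(A_0)-\delta(Y_0)\leq\delta(Y).$$
This completes the proof of Theorem~\ref{exist}.\qed

\medskip
We can now assemble the main result.

\begin{notation}
An $RG$-module is {\em smooth} if each of its elements is fixed by the pointwise stabilizer in $G$ of some finite subset of $M$. For example, each $R[M^n]$ is smooth, and direct sums, submodules and quotients of smooth modules are smooth. `Countably generated' refers to generation as an $RG$-module.
\end{notation}

\begin{thm}\label{main}
Let $f$ be admissible, let $M$ be the generic for $\bK_f$, and let $R$ be a nonzero ring. Then $M$ is $\aleph_0$-categorical and the following hold.
\begin{enumerate}
\item $R[M]$ contains an infinite direct sum of nonzero submodules.
\item For each $n\geq1$, $R[M^n]$ has at least $2^{\aleph_0}$ submodules and satisfies neither the ascending nor the descending chain condition.
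\item Every countably generated smooth $RG$-module is a quotient of a submodule of $R[M]$.
\end{enumerate}
For every $k\geq2$ one can choose $\alpha$ and $f$ so that $M$ is stable and $G$ is $(k-1)$-transitive.
\end{thm}

\begin{proof}
Let $X_0,X_1,\dots$ be any finite closed subsets of $M$. By Theorem~\ref{exist} and genericity, there are $A_i\in\cB$ of strictly increasing sizes such that $X_i\subseteq A_i$ and every automorphism of $A_i$ fixes $X_i$ pointwise. Let $\cB_i$ be the $G$-orbit of $A_i$. These orbits are distinct. By Theorem~\ref{embed}, the submodules $V_i=\Phi(R[\cB_i])$ are isomorphic to the $R[\cB_i]$, and their sum is direct. This proves i).

For $S\subseteq\omega$ put $V_S=\bigoplus_{i\in S}V_i$. Then $V_S\subseteq V_{S'}$ if and only if $S\subseteq S'$. Since $R[M]$ embeds diagonally in $R[M^n]$, this proves ii).

For iii), let $u_0,u_1,\dots$ generate a smooth module $N$. Choose the $X_i$ above so that the pointwise stabilizer of $X_i$ fixes $u_i$. The setwise stabilizer of $A_i$ fixes $X_i$ pointwise, and so fixes $u_i$. Thus $\sigma A_i\mapsto\sigma u_i$, for $\sigma\in G$, is a well-defined $G$-equivariant map on $\cB_i$. Together these maps induce a surjection from $V_\omega\cong\bigoplus_iR[\cB_i]$ onto $N$.

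The last assertion follows from Example~\ref{ex}, with $\alpha$ irrational, and Fact~\ref{stable}.
\end{proof}

In \cite{AZ} a chain condition is used to show that certain covers are described by finitely many relations. For our $M$ this conclusion fails as well. By a {\em double cover} of $M$ we mean a structure on $M\times\Ft$ whose automorphisms permute the fibers $\{x\}\times\Ft$ and induce exactly the group $G$ on $M$.

\begin{cor}
There are $2^{\aleph_0}$ double covers of $M$ with distinct automorphism groups, all interpretable in $M$. At least one of them is not interdefinable with any structure in a finite relational language.
\end{cor}

\begin{proof}
Take $R=\Ft$, and identify $\Ft^M$ with the dual space of $\Ft[M]$. Let $K_S$ be the annihilator of $V_S$. Let $G_S$ be the group of permutations
$$(x,t)\mapsto(\sigma x,\ t+h(x)),\qquad\sigma\in G,\ h\in K_S,$$
of $M\times\Ft$. This group is closed and contains the copy of $G$ given by $h=0$. So it is the automorphism group of an $\aleph_0$-categorical double cover interpretable in $M$. Since $V_S$ is the annihilator of $K_S$, the groups $G_S$ are distinct.

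For finite $Z\subseteq M$, the restrictions to $Z$ of the members of $K_S$ are exactly the functions annihilating $V_S\cap\Ft[Z]$. Fix $r$. There are finitely many $G$-orbits of sets $Z$ with $|Z|\leq r$, so for some finite $S$ we have $V_S\cap\Ft[Z]=V_\omega\cap\Ft[Z]$ for all such $Z$. Then every relation of arity at most $r$ preserved by $G_\omega$ is preserved by the strictly larger group $G_S$. Hence $G_\omega$ is not the automorphism group of finitely many relations.
\end{proof}

\begin{remark}
A $G$-submodule is a submodule for every subgroup of $G$. So parts i) and ii) of Theorem~\ref{main} hold for every expansion of $M$, and the chain condition cannot be restored by adding structure. The examples have a finite language, but they are homogeneous only with respect to closed sets. Our argument does not decide whether the ascending chain condition holds for every structure which is homogeneous in a finite relational language.
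\end{remark}

\end{document}
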